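\documentclass{iopart}
\usepackage{iopams}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title[Nonlinear Coherent States that Admit a Displacement Operator]
{Classification of the Nonlinear Coherent States that Admit a
Displacement Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many classes of generalized coherent states have been obtained by applying a
formal ``displacement type'' operator to the vacuum. We determine, for an
arbitrary nonlinearity function $f(n)$, when there is a bounded invertible
operator which maps the coherent states to one another and moves the vacuum.
This happens for exactly three explicit classes of functions, associated with
the Heisenberg group, the Euclidean group and $SU(1,1)$. A single formula gives
the displacement operators of all three. The customary operator is bounded only
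in the first class, and the Mittag-Leffler states of index $0<\alpha<2$,
$\alpha\neq1$, have no displacement operator at all. We also classify the weakly
homogeneous unilateral weighted shifts, extend the result to several modes, and
show that the Gazeau-Klauder states can be displaced only if the spectrum is
equally spaced.
\end{abstract}
\pacs{42.50.Dv, 03.65.Fd, 02.30.Tb}
\maketitle

\section{{\bf Introduction}}\label{sec-intro}

The canonical coherent states (CSs) are at once the eigen-states of the
annihilation operator and the orbit of the vacuum under a group of displacement
operators. Most of their generalizations were introduced without the second
property. This is so for the Barut-Girardello (BG) states [Barut(1971)], the
Gazeau-Klauder (GK) states [Gazeau(1999)], the Penson-Solomon (PS) states
[Penson(1999)], and the states which Klauder, Penson and Sixdeniers (KPS)
obtained from moment problems [Klauder(2001)].

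R Roknizadeh and M K Tavassoly treated these classes in a unified way
[Roknizadeh(2004)], and returned to the GK states in [Roknizadeh(2005)]. They
wrote each class as a family of {\it nonlinear} CSs [Matos(1996) and
Manko(1997)] and generated it from the vacuum with the non-unitary operator of B
Roy and P Roy [Roy(2000)], interpreted as a representation of the
Weyl-Heisenberg group [Ali(2004)]. That construction is algebraic. It does not
decide whether the operator can act on every state, or whether a different
operator could do so when this one cannot.

Parts of this question have been answered in operator theory. There an operator
which permutes the CSs appears as the transpose of a {\it weighted composition
operator} $F\mapsto g\cdot(F\circ\varphi)$ on a space of analytic functions. For
families defined on a disc, a {\it unitary} operator of this kind can move the
vacuum only for the Gilmore-Perelomov (GP) states of $SU(1,1)$ [Martin(2020)],
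and the analogous result holds on the ball [Hartz(2025)]. For a {\it constant}
factor $g$, Lef\`evre \etal proved that an automorphism of the disc which moves
the origin acts boundedly if and only if the weight sequence is slowly
oscillating [Lefevre(2025)]; see also [Hou(2025) and Chen(2026)]. As S Ghara
pointed out, unboundedness for constant $g$ does not exclude a suitable
non-constant $g$ [Ghara(2018)]. Recently D Masuda studied when two such spaces
are isomorphic through an operator with general $g$ [Masuda(2026)]. We have not
found in the literature a determination of the families whose vacuum can be
moved, either on the disc or on the plane.

Our aim is to give this determination. We assume no regularity of the
nonlinearity function, no particular group, and no particular form of the
operator. We shall demonstrate that there are exactly three possibilities, which
we call the {\it Heisenberg}, {\it Euclidean} and {\it Lobachevsky} classes.
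Roughly, the associated spectrum $e_n$ must be nearly linear in $n$, at least
quadratic, or nearly constant. In each class we construct a group of bounded
operators whose vacuum orbit is the whole family.

Three further points emerge. The first is an exact criterion for the boundedness
of the Roy and Roy operator. It fails for the PS, BG and GP states and for ten
of the fourteen KPS families listed in [Roknizadeh(2004)], and for each of these
we supply a bounded replacement. The second is a classification of the
unilateral weighted shifts which are similar to all their M\"obius transforms.
The third is that the two-parameter GK family admits a displacement only for the
harmonic oscillator spectrum.

The paper is arranged as follows. Section \ref{sec-nl} reviews the nonlinear
CSs, and section \ref{sec-classes} introduces the three classes and states the
main result. We construct the displacement operators in section \ref{sec-suff}
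and show in section \ref{sec-nec} that no other family has one. Section
\ref{sec-kps} treats the KPS states and their duals, section \ref{sec-ext} gives
two extensions, and section \ref{sec-gk} concerns the GK states. We end with
some concluding remarks.

\section{{\bf Nonlinear coherent states}}\label{sec-nl}

Let $\HH$ be the Fock space of one mode, $\hat n=a^\dag a$, and $\FF$ the space
of finite linear combinations of the number states. Let $f(n)$, $n\geq1$, be a
nonlinearity function without zeros. Its phases can be removed by a diagonal
unitary operator, so we take $f(n)>0$ and put
\begin{equation}\label{rho}
 e_n=nf(n)^2 \qquad \rho(n)=e_1e_2\cdots e_n \qquad \rho(0)=1.
\end{equation}
Every positive sequence $\rho$ with $\rho(0)=1$ arises in this way. The
operators $A=af(\hat n)$ and $B^\dag=f(\hat n)^{-1}a^\dag$ act as
\begin{equation}\label{AB}
 A|n\rangle=\sqrt{e_n}\,|n-1\rangle \qquad
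 B^\dag|n-1\rangle=\frac{n}{\sqrt{e_n}}\,|n\rangle
\end{equation}
with $A|0\rangle=0$. We work with the unnormalized vectors
\begin{equation}\label{cs}
 |z)=\sum_{n=0}^\infty\frac{z^n}{\sqrt{\rho(n)}}|n\rangle \qquad
 z\in\Omega=\{|z|<R\}
\end{equation}
where $R=\liminf\rho(n)^{1/2n}$, and we assume $0<R\leq\infty$. The nonlinear
CSs are $\N(|z|^2)^{-1/2}|z)$ with $\N(|z|^2)=(z|z)$. We call the vectors
(\ref{cs}) the {\it members} of the family. They span a dense subspace, no two
of them are proportional, and
\begin{equation}\label{action}
 A|z)=z|z) \qquad B^\dag|z)=\frac{d}{dz}|z) \qquad
 e^{i\theta\hat n}|z)=|e^{i\theta}z).
\end{equation}
Replacing $\rho(n)$ by $\sigma^{-2n}\rho(n)$, $\sigma>0$, changes $|z)$ into
$|\sigma z)$. This {\it rescaling} only relabels the family.

The displacement type operator of [Roy(2000) and Roknizadeh(2004)] is
\begin{equation}\label{RR}
 D_{_{RR}}(z)=\exp(zB^\dag-z^*A)=e^{-|z|^2/2}e^{zB^\dag}e^{-z^*A}.
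\end{equation}
The matrix elements of the last expression are finite sums, and
$D_{_{RR}}(z)|0\rangle=e^{-|z|^2/2}|z)$ for $z\in\Omega$. The {\it dual} family
is obtained by replacing $f$ by $1/f$, that is, $\rho(n)$ by $(n!)^2/\rho(n)$.

\section{{\bf Displacements and the three classes of nonlinearity functions}}
\label{sec-classes}

We call a bounded operator $U$ on $\HH$ with bounded inverse a {\it
displacement} of the family if
\begin{itemize}
\item $U|z)$ is a multiple of a member for uncountably many $z\in\Omega$, and
\item $U|0\rangle$ is not a multiple of $|0\rangle$.
\end{itemize}
Boundedness is the natural substitute for unitarity here. A closed operator
which can act on every state is bounded. Moreover $U/\|U\|$ can be realized as
one outcome of a generalized measurement, with probability at least
$(\|U\|\|U^{-1}\|)^{-2}$ on every input state.

Let $s_n$ be one of the two sequences $\sqrt{n+1}$ and $\ln(n+1)$. We say that a
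positive sequence $t_n$ is {\it root-moderate} or {\it log-moderate},
respectively, if for some constant $C$
\begin{equation}\label{moderate}
 |\ln t_m-\ln t_n|\leq C(1+|s_m-s_n|) \qquad m,n\geq0.
\end{equation}
Real powers of a moderate sequence are moderate. Since $s_n$ increases to
infinity with steps tending to zero, chaining gives a {\it local criterion}:
(\ref{moderate}) holds as soon as, for some $\delta>0$, the ratio $t_m/t_n$ is
bounded over all large $m,n$ with $|s_m-s_n|\leq\delta$. In particular
``log-moderate'' means the same as ``slowly oscillating'' in [Lefevre(2025)].

The three classes, each with an operator $\Lambda$, are the following.
\begin{itemize}
\item[(H)] {\it Heisenberg class:} $\rho(n)/(\lambda^nn!)$ is root-moderate for
some $\lambda>0$. We put $\Lambda=1/\lambda$.
\item[(E)] {\it Euclidean class:} $\inf_{n\geq1}f(n)^2/n>0$. We put $\Lambda=0$.
\item[(L)] {\it Lobachevsky class:} $R<\infty$ and $\rho(n)/R^{2n}$ is
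log-moderate. We put $\Lambda=\hat n/R^2$.
\end{itemize}
They are invariant under rescaling. They are also disjoint, because they imply
respectively
\begin{equation}\label{growth}
 \rho(n)^{1/n}\sim\lambda n/e \qquad
 \inf_{n\geq1}\frac{\rho(n)^{1/n}}{n^2}>0 \qquad
 \rho(n)^{1/n}\rightarrow R^2.
\end{equation}
Summing logarithms shows that $f(n)^2=\lambda+O(n^{-1/2})$ is sufficient for
(H), and that $e_n=R^2+O(n^{-1})$ is sufficient for (L). What we want to show is
the following.

\vspace{3mm}\noindent{\bf Theorem.} {\it For any family of nonlinear CSs the
following are equivalent.}
\begin{itemize}
\item[(i)] {\it The family has a displacement.}
\item[(ii)] {\it There is a strongly continuous group $U(t)$, $t\in\mathbb R$,
of bounded operators such that every $U(t)|0\rangle$ is a multiple of a member,
and not always of $|0\rangle$.}
\item[(iii)] {\it The family belongs to one of the classes} (H), (E), (L).
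\end{itemize}
{\it In that case, for every $\zeta\in\C$ the closure of
$G(\zeta)=\zeta B^\dag-\zeta^*A\Lambda$, defined on $\FF$, generates a strongly
continuous group. The bounded invertible operator}
\begin{equation}\label{D}
 D(\zeta)=\exp(\zeta B^\dag-\zeta^*A\Lambda)
\end{equation}
{\it acts in the three classes, respectively, by}
\begin{eqnarray}
 D(\zeta)|w)&=&e^{-(|\zeta|^2/2+\zeta^*w)/\lambda}\,|w+\zeta)\label{DH}\\
 D(\zeta)|w)&=&|w+\zeta)\label{DE}\\
 D(\zeta)|w)&=&\frac{\sqrt{1-|z|^2/R^2}}{1+z^*w/R^2}
 \left|\frac{w+z}{1+z^*w/R^2}\right)\label{DL}
\end{eqnarray}
{\it where $z=Re^{i\arg\zeta}\tanh(|\zeta|/R)$. In particular every state of the
family is $D(\zeta)|0\rangle$ for some $\zeta$, up to normalization.}
\vspace{3mm}

By these formulas the $D(\zeta)$ and the rotations $e^{i\theta\hat n}$ generate
a representation, up to phases, of the motions of the plane or of the disc. In
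class (H) the translations obey the Weyl-Heisenberg relations, in class (E) they
commute, and in class (L) the group is $SU(1,1)$.

The implication (ii)$\Rightarrow$(i) is immediate. Write
$U(t)|0\rangle=c(t)|z(t))$ with $c(t)\neq0$. The first two components show that
$z(t)$ is continuous. It is not constant, so it takes uncountably many values.
If $z(t_0)\neq0$, then $U(t_0)$ is a displacement, because it maps $|z(t))$ to a
multiple of $|z(t+t_0))$. Section \ref{sec-suff} proves the second half of the
theorem, which contains (iii)$\Rightarrow$(ii), and section \ref{sec-nec} proves
(i)$\Rightarrow$(iii).

\section{{\bf Introducing the bounded displacement operators}}\label{sec-suff}

We treat class (E) first, and then the other two classes together.

\vspace{2mm}
{\bf I)} By (\ref{AB}), condition (E) says exactly that $B^\dag$ is bounded.
Then $\exp(\zeta B^\dag)$ is a norm convergent series, and (\ref{DE}) is the
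Taylor expansion of the entire function $|w)$, by (\ref{action}). The formal use
of such an exponential on the vacuum goes back to [Shanta(1994)], and spaces of
entire functions on which differentiation is bounded were studied in
[Chan(1991)].

\vspace{2mm}
{\bf II)} In classes (H) and (L) we rescale so that $\lambda=1$ or $R=1$; the
general formulas follow on undoing the rescaling. We compare the family with a
reference family $|w)_0$ of weight $\rho_0$, where
\begin{eqnarray*}
 \mbox{(H):}\quad&\rho_0(n)=n!\qquad b_n=\sqrt n\qquad s_n=\sqrt{n+1}\\
 \mbox{(L):}\quad&\rho_0(n)=1\qquad\ b_n=n\qquad\ \ s_n=\ln(n+1).
\end{eqnarray*}
In both cases $b_n\geq1$ and $s_n-s_{n-1}\leq1/b_n$ for $n\geq1$. Let
$K|n\rangle=b_n|n-1\rangle$ and $X=\zeta K^\dag-\zeta^*K$. The operator $X$ is
essentially skew-adjoint on $\FF$, by Carleman's criterion $\sum1/b_n=\infty$.
The unitary operator $V(\zeta)=\exp X$ is the Weyl operator in the first case
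and the $SU(1,1)$ displacement operator of Bargmann index $1/2$ in the second.
It acts on $|w)_0$ by (\ref{DH}) and (\ref{DL}), respectively [Perelomov(1986)].

As in [Ali(2004)] we introduce the diagonal operator
\begin{equation}\label{T}
 T|n\rangle=t_n|n\rangle \qquad t_n=\sqrt{\rho_0(n)/\rho(n)}.
\end{equation}
Equation (\ref{AB}) gives $TK^\dag T^{-1}=B^\dag$ and $TKT^{-1}=A\Lambda$, so
$G(\zeta)=TXT^{-1}$ on $\FF$. In general $T$ or $T^{-1}$ is unbounded, but $t_n$
satisfies (\ref{moderate}). With the constant $C$ of that inequality we take the
usual Lipschitz envelope
\begin{equation}
 \ell_n=\inf_m\,\{\ln t_m+C|s_m-s_n|\}.
\end{equation}
(A dyadic regularization of log-moderate sequences is given in [Chen(2026)].) It
satisfies
\begin{equation}
 \ln t_n-C\leq\ell_n\leq\ln t_n \qquad |\ell_n-\ell_{n-1}|\leq C/b_n.
\end{equation}
Let $\ell$ be the diagonal operator with entries $\ell_n$. Then $S=Te^{-\ell}$
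obeys $1\leq S\leq e^C$.

We now use the conjugation device of [Combes(1973)]. The matrix
$Y=e^{\ell}Xe^{-\ell}-X$ has two non-zero diagonals, whose entries have modulus
at most $|\zeta|b_n(e^{C/b_n}-1)\leq|\zeta|(e^C-1)$. Hence
$\|Y\|\leq2|\zeta|(e^C-1)$. A bounded perturbation $Y$ of a skew-adjoint
operator generates a strongly continuous group of norm at most $e^{|t|\|Y\|}$,
given by the Dyson series [Engel(2000), section III.1]. Since
$G(\zeta)=S(X+Y)S^{-1}$ on $\FF$, the closure of $G(\zeta)$ is a generator and
\begin{equation}\label{norm}
 \|D(\zeta)\|\leq\exp\left(C+2(e^C-1)|\zeta|\right).
\end{equation}

To identify $D(\zeta)$, truncate $\ell_n$ to the interval $[-j,j]$, and denote
the resulting operators by $\ell^{(j)}$ and $Y_j$. As $\ell^{(j)}$ is bounded,
$\exp(X+Y_j)=e^{\ell^{(j)}}V(\zeta)e^{-\ell^{(j)}}$. The $Y_j$ obey the same
norm bound as $Y$, and agree with $Y$ on any given vector of $\FF$ for large
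$j$. So $Y_j\rightarrow Y$ strongly, and the Dyson series gives
$\exp(X+Y_j)\rightarrow\exp(X+Y)$ strongly. It follows that
\begin{equation}\label{Dmatrix}
 \langle m|D(\zeta)|n\rangle=\frac{t_m}{t_n}\langle m|V(\zeta)|n\rangle.
\end{equation}
Since $\langle n|w)=t_n\langle n|w)_0$, we get
$\langle m|D(\zeta)|w)=t_m\langle m|V(\zeta)|w)_0$. This proves (\ref{DH}) and
(\ref{DL}).

In class (L) the existence of some displacement also follows from
[Lefevre(2025)]. The result for class (H) is a number-state counterpart of the
invariance of modulation spaces with moderate weights under phase space
translations [Grochenig(2001)].

\vspace{4mm}\noindent
{\it Example $4.1$ PS and BG coherent states:}
\vspace{2mm}

\noindent
The PS states have $f(n)=q^{1-n}$ with $0<q<1$, and the BG states have
$f(n)^2=n+2\kappa-1$ [Roknizadeh(2004)]. Both lie in class (E), with
\begin{equation}
 D_{_{PS}}(\zeta)=\exp(\zeta q^{\hat n-1}a^\dag) \qquad
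 D_{_{BG}}(\zeta)=\exp\left(\frac{\zeta}{\sqrt{\hat n+2\kappa-1}}\,a^\dag\right).
\end{equation}
The exponents are bounded operators. Thus the BG states, although defined
through $su(1,1)$, form an orbit of the Euclidean group.

\vspace{4mm}\noindent
{\it Example $4.2$ GP states and the Coulomb-like spectrum:}
\vspace{2mm}

\noindent
The GP states have $e_n=n/(n+2\kappa-1)$, and the Coulomb-like spectrum of
[Gazeau(1999)] is $e_n=1-(n+1)^{-2}$. Both lie in class (L) with $R=1$, so both
are orbits of $\exp(\zeta B^\dag-\zeta^*A\hat n)$. The first family also has
Perelomov's unitary displacements. By [Martin(2020)] the second has no unitary
one.

\section{{\bf The relation between a displacement and the nonlinearity function}}
\label{sec-nec}

Now let $U$ be a displacement of an arbitrary family. In steps I and II we find
how $U$ acts on the members. This leaves three cases, which steps III, IV and V
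identify with the three classes. In this section $C$ denotes constants which may
change from line to line.

\vspace{2mm}
{\bf I)} {\it The action on the labels.} This step is of a familiar kind;
compare [Bourdon(2014) and Masuda(2026)]. The functions
$g_n(w)=\sqrt{\rho(n)}\langle n|U|w)$ are holomorphic in $\Omega$. On an
uncountable set we have $g_0\neq0$ and $g_ng_0^{n-1}=g_1^n$, so these identities
hold throughout $\Omega$. Put $g=g_0$ and $\varphi=g_1/g_0$, so that
$g_n=g\varphi^n$. A pole of $\varphi$ would be a pole of $g_n$ for large $n$.
Hence $\varphi$ is holomorphic and
\begin{equation}\label{wco}
 U|w)=g(w)\,|\varphi(w)) \qquad w\in\Omega.
\end{equation}
As $U$ is injective, $g$ has no zeros and $\varphi$ is injective. The right-hand
side is normalizable, so $|\varphi|\leq R$, and $\varphi(\Omega)\subset\Omega$
because $\varphi$ is an open map. The same reasoning applies to $U^{-1}$ and
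shows that $\varphi$ is onto. Thus $\varphi$ is a conformal automorphism of
$\Omega$ with $\varphi(0)\neq0$.

If $R=\infty$, then $\varphi$ is affine, and the label map of
$Ue^{i\pi\hat n}U^{-1}e^{i\pi\hat n}$ is $w\mapsto w+2\varphi(0)$. We replace
$U$ by this operator, conjugated by a suitable rotation. If $R<\infty$, we
rescale to $R=1$ and multiply $U$ by rotations on both sides. So we may assume
\begin{eqnarray}
 \varphi(w)=w+c\qquad &c>0\qquad&(R=\infty)\label{plane}\\
 \varphi(w)=\varphi_c(w)=\frac{w+c}{1+cw}\qquad &0<c<1\qquad&(R=1).\label{disc}
\end{eqnarray}

\vspace{2mm}
{\bf II)} {\it The factor $g$.} The function $u(r)=\frac12\ln\N(r^2)$ is
increasing, and $h=-\ln|g|$ is harmonic. Put $v(w)=u(|\varphi(w)|)-u(|w|)$.
Taking norms in (\ref{wco}) we get
\begin{equation}\label{vh}
 |v(w)-h(w)|\leq\ln\max(\|U\|,\|U^{-1}\|).
\end{equation}
For $w=re^{i\theta}$ the number $v(w)$ has the sign of $|\varphi(w)|-|w|$. This
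is the sign of $\cos\theta+\eta(r)$, where $\eta(r)=c/2r$ in the case
(\ref{plane}) and $\eta(r)=c(1+r^2)/2r$ in the case (\ref{disc}). The latter
follows from
\begin{equation}\label{mobius}
 1-|\varphi_c(w)|^2=\frac{(1-c^2)(1-|w|^2)}{|1+cw|^2}.
\end{equation}
Since $h$ is harmonic, its mean on $|w|=r$ is constant and its first Fourier
coefficients are proportional to $r$. For $r\geq1/2$ the function $\eta$ is
bounded, so (\ref{vh}) yields
\begin{equation}
 \int_{-\pi}^{\pi}v(re^{i\theta})(\cos\theta+\eta(r))\,d\theta\leq C(1+r).
\end{equation}
The integrand is non-negative, and $\cos\theta+\eta\geq1/2$ for
$|\theta|\leq\pi/3$. Therefore
\begin{equation}\label{minv}
 \min_{|\theta|\leq\pi/3}v(re^{i\theta})\leq C(1+r) \qquad 1/2\leq r<R.
\end{equation}

In the plane $|w+c|\geq r+c/2$ for $|\theta|\leq\pi/3$. So (\ref{minv}) gives
$u(r+c/2)-u(r)\leq C(1+r)$, and then $|v(w)|\leq C(1+|w|)$ for all $w$. By
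(\ref{vh}) the harmonic function $h$ grows at most linearly, so it is affine and
$g(w)=g(0)e^{-\mu w}$. As $v(w^*)=v(w)$, the difference $h(w)-h(w^*)$ is
bounded, which makes $\mu$ real. As $v\geq0$ on the positive axis, $\mu\geq0$.
Thus
\begin{equation}\label{gplane}
 g(w)=g(0)e^{-\mu w}\qquad\mu\geq0\qquad(R=\infty).
\end{equation}

In the disc we use the variable $y=-\ln(1-r^2)$. By (\ref{mobius}), $\varphi_c$
changes $y$ by $\ln[|1+cw|^2/(1-c^2)]$. This change is bounded on the whole
disc, and it is at least $y_0=-\ln(1-c^2)>0$ for $|\theta|\leq\pi/3$. So
(\ref{minv}) says that the increments of $u$ over $y$-intervals of length $y_0$
are bounded. Hence $v$ is bounded, and by (\ref{vh})
\begin{equation}\label{gdisc}
 C^{-1}\leq|g(w)|\leq C\qquad(R=1).
\end{equation}

\vspace{2mm}
{\bf III)} {\it The plane with $\mu=0$.} Here
$\langle n|U|w)=g(0)(w+c)^n/\sqrt{\rho(n)}$. The coefficient of $w^{n-1}$ gives
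\begin{equation}
 \langle n|U|n-1\rangle=g(0)\,\frac{cn}{\sqrt{e_n}}.
\end{equation}
These matrix elements are bounded, so the family is in class (E).

\vspace{2mm}
{\bf IV)} {\it The plane with $\mu>0$.} In this step and the next we use a
simple remark. If a bounded operator $W$ has matrix elements $t_md_{mn}/t_n$,
then the norms of its columns and rows give
\begin{equation}\label{rowcol}
 \sum_k|d_{kn}|^2t_k^2\leq\|W\|^2t_n^2 \qquad
 \sum_k|d_{mk}|^2t_k^{-2}\leq\|W\|^2t_m^{-2}.
\end{equation}

A rescaling with $\sigma=\sqrt{c/\mu}$ makes $\mu$ and $c$ equal. Then $U$ is a
multiple of $W(c)$, where
\begin{equation}\label{W}
 W(z)|w)=e^{-|z|^2/2-z^*w}|w+z).
\end{equation}
Put $M=\max(1,\|W(c)\|)$. Conjugating by rotations we obtain bounded operators
$W(z)$ of norm at most $M$ for all $|z|=c$. A product $W(z)W(z')$ equals
$W(z+z')$ up to a phase, and every complex number $z$ is a sum of
$2+\lfloor|z|/c\rfloor$ numbers of modulus $c$. So (\ref{W}) defines a bounded
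operator for every $z$, with
\begin{equation}\label{Wnorm}
 \|W(z)\|\leq M^{2+|z|/c}.
\end{equation}
Comparing coefficients in (\ref{W}), we see that its matrix is
$t_md_{mn}(z)/t_n$. Here $t_n=\sqrt{n!/\rho(n)}$, and $d_{mn}(z)$ is the matrix
of the ordinary Weyl operator:
\begin{equation}
 \sum_{k,n}d_{kn}(z)\frac{x^ky^n}{\sqrt{k!n!}}=\exp(-|z|^2/2+xy+xz-yz^*).
\end{equation}

The $d_{kn}(z)$ oscillate, and we remove the oscillation by a Gaussian average.
Multiply the last series by the series with conjugate coefficients in variables
$x',y'$, and integrate against $\pi^{-1}e^{-|z|^2}d^2z$. The result is
$\frac12\exp[\frac12(x+y')(x'+y)]$. Its coefficient of $(xx')^k(yy')^n$ gives
the familiar transition probabilities of Gaussian noise,
\begin{equation}\label{p}
 \fl p_{kn}\equiv\int|d_{kn}(z)|^2e^{-|z|^2}\frac{d^2z}{\pi}
 =\frac{(k+n)!}{2^{k+n+1}k!\,n!}=\int_0^\infty P_k(x)P_n(x)\,dx
\end{equation}
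where $P_n(x)=e^{-x}x^n/n!$. Averaging (\ref{rowcol}) and using (\ref{Wnorm}) we
find
\begin{equation}
 \sum_kp_{kn}t_k^2\leq Ct_n^2 \qquad \sum_kp_{km}t_k^{-2}\leq Ct_m^{-2}.
\end{equation}
Two applications of the Cauchy-Schwarz inequality, together with $\sum_kP_k=1$,
now give
\begin{equation}\label{overlap}
 \fl C\,\frac{t_n}{t_m}\geq\sum_k\sqrt{p_{kn}p_{km}}
 \geq\sum_k\int_0^\infty P_k\sqrt{P_nP_m}\,dx
 =\frac{\Gamma(1+\frac{m+n}{2})}{\sqrt{m!\,n!}}.
\end{equation}
The second derivative of $\ln\Gamma(1+x)$ is
$\sum_{j\geq1}(x+j)^{-2}\leq2/(1+x)$. So the right-hand side of (\ref{overlap})
is at least $\exp[-(m-n)^2/(4+4\min(m,n))]$. If $|\sqrt{m+1}-\sqrt{n+1}|\leq1$,
then $|m-n|\leq3\sqrt{1+\min(m,n)}$, and hence $t_m/t_n\leq Ce^{9/4}$. By the
local criterion $t_n$ is root-moderate. The rescaled family is therefore in
class (H) with $\lambda=1$. Note that from (\ref{W}) onwards we used only the
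boundedness of $W(c)$.

\vspace{2mm}
{\bf V)} {\it The disc.} By (\ref{wco}) the matrix of $U$ is $t_md_{mn}/t_n$,
where now $t_n=\rho(n)^{-1/2}$ and
\begin{equation}\label{dmn}
 d_{mn}=\frac1{2\pi}\int_{-\pi}^{\pi}
 g(e^{i\theta})\varphi_c(e^{i\theta})^me^{-in\theta}d\theta.
\end{equation}
The boundary values of $g$ exist and satisfy (\ref{gdisc}) almost everywhere.
From (\ref{rowcol}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs-disc}
 \sum_k|d_{mk}||d_{kn}|\leq\|U\|^2\,t_n/t_m.
\end{equation}
We need a lower bound for this sum. For $g=1$ the coefficients (\ref{dmn}) were
studied by stationary phase in [Lefevre(2025)]. Here we know nothing about the
smoothness of $g$ on the circle, so we estimate most of the coefficients instead
of each one.

Let $\delta\in(0,1)$ be a small number, to be fixed below in terms of $c$, and
let $I_n$ be the set of integers $k$ with $|k-n|\leq\delta n$. We claim the
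following.

\vspace{2mm}\noindent
$(*)$ {\it Let $F$ be a measurable function on the circle with $F$ and $1/F$
bounded, and let $\beta_k$ be the Fourier coefficients of $F\varphi_c^n$, or of
$F\varphi_{-c}^n$. There is $\epsilon>0$ such that, for all large $n$, at most
$\frac34\delta n$ of the indices $k\in I_n$ satisfy
$|\beta_k|<\epsilon n^{-1/2}$.}
\vspace{2mm}

Since $\varphi_{-c}(w)=-\varphi_c(-w)$, it is enough to treat $\varphi_c$. We
may assume $|F|\geq1$. Write $\varphi_c(e^{i\theta})=e^{i\psi(\theta)}$. Then
\begin{equation}
 \psi'(\theta)=\frac{1-c^2}{1+2c\cos\theta+c^2}
\end{equation}
is even, $\psi''>0$ on $(0,\pi)$, and $\psi'=1$ exactly when $\cos\theta=-c$. So
we can fix $\delta$ such that, for $|x-1|\leq\delta$, the equation $\psi'=x$ has
exactly two roots $\pm\theta_x$ on the circle, with $\theta_x$ in a fixed
compact subinterval of $(\pi/2,\pi)$. Define $\epsilon>0$ by
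\begin{equation}
 3\epsilon=\min_{|x-1|\leq\delta}
 \frac{\min(|\sin\theta_x|,|\sin2\theta_x|)}{\sqrt{2\pi\psi''(\theta_x)}}.
\end{equation}
This number does not depend on $F$. Choose a smooth function $F_1$ on the circle
with
\begin{equation}\label{approx}
 |F_1|\geq1 \qquad
 \frac1{2\pi}\int_{-\pi}^\pi|F-F_1|^2d\theta\leq\frac{\delta\epsilon^2}{20}.
\end{equation}
For this, write $F=e^{Q}$ with $Q$ bounded, measurable and ${\rm Re}\,Q\geq0$,
and replace $Q$ by a Fej\'er mean of high order.

Let $\beta'_k$ be the Fourier coefficients of $F_1\varphi_c^n$. For $k\in I_n$,
$x=k/n$ and $j=0,1,2$, the stationary phase formula [Hormander(1983), section
7.7] gives
\begin{eqnarray}
 \beta'_{k+j}&=&\frac1{2\pi}\int_{-\pi}^{\pi}F_1(e^{i\theta})e^{-ij\theta}
 e^{in(\psi(\theta)-x\theta)}d\theta=\frac{y_j}{\sqrt n}+O(n^{-3/2})\\
 y_j&=&\omega_+e^{-ij\theta_x}+\omega_-e^{ij\theta_x}\qquad
 |\omega_\pm|=\frac{|F_1(e^{\pm i\theta_x})|}{\sqrt{2\pi\psi''(\theta_x)}}
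\end{eqnarray}
where $\omega_\pm$ do not depend on $j$. There are no end point terms, because
the integrand is periodic. The error is uniform in $k\in I_n$, because the two
stationary points stay separated and non-degenerate. For $j\neq j'$ we have
\begin{equation}
 y_je^{ij'\theta_x}-y_{j'}e^{ij\theta_x}=2i\omega_+\sin((j'-j)\theta_x)
\end{equation}
and so $\max(|y_j|,|y_{j'}|)\geq3\epsilon$. Thus for large $n$ at most one of
any three consecutive indices in $I_n$ has $|\beta'_k|<2\epsilon n^{-1/2}$. On
the other hand $|\varphi_c|=1$ on the circle. Parseval's identity and
(\ref{approx}) therefore show that at most $\delta n/20$ indices have
$|\beta_k-\beta'_k|>\epsilon n^{-1/2}$. The number of indices counted in $(*)$
is at most $\frac23\delta n+\frac1{20}\delta n+O(1)$, which is less than
$\frac34\delta n$ for large $n$. This proves $(*)$.

The statement $(*)$ applies directly to the row $k\mapsto d_{mk}$, with $F=g$.
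For a column we substitute $e^{i\theta}=\varphi_{-c}(e^{i\tau})$ in (\ref{dmn}).
This shows that $d_{kn}^*$ is the $k$-th Fourier coefficient of
$F\varphi_{-c}^n$ with $F=(g\circ\varphi_{-c})^*|\varphi_{-c}'|$, so $(*)$
applies again. Let $\epsilon$ be the smaller of the two constants.

Suppose that $n$ is large and $|m-n|\leq\delta n/10$. Then $I_m\cap I_n$
contains at least $1.8\,\delta n-1$ integers, all positive. At most
$\frac34\delta(m+n)\leq1.575\,\delta n$ of them are exceptional for the row or
for the column. So at least $\delta n/5$ terms in (\ref{cs-disc}) are at least
$\epsilon^2/\sqrt{mn}\geq\epsilon^2/2n$, and
\begin{equation}
 \frac{t_m}{t_n}\leq\frac{10\|U\|^2}{\delta\epsilon^2}.
\end{equation}
By the local criterion $\rho$ is log-moderate, and the family is in class (L).
This completes the proof of the theorem.

\section{{\bf Displacement operators for the KPS coherent states and their duals}}
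\label{sec-kps}

We first settle the status of the operator (\ref{RR}). Its matrix is
$t_md_{mn}(z)/t_n$, in the notation of step IV. Suppose that this matrix is
bounded for one $z\neq0$. Applied to $|w)$ it gives the right-hand side of
(\ref{W}), which must then be normalizable for all $w\in\Omega$. So $R=\infty$,
and after a rotation step IV applies with $c=|z|$ and no rescaling.

Another definition of the exponential does not help. The members lie in the
domain of the closure of $zB^\dag-z^*A$, as one sees from the partial sums of
(\ref{cs}). By (\ref{action}), the right-hand side of (\ref{W}) with $tz$ in
place of $z$ solves the corresponding evolution equation for small $t$ and $w$.
If some extension of $zB^\dag-z^*A$ generates a strongly continuous group, then
by uniqueness of solutions that group has the matrix $t_md_{mn}(tz)/t_n$ for
small $t$. Together with section \ref{sec-suff} we have shown:

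\vspace{2mm}\noindent
{\it The operator $D_{_{RR}}(z)$ is bounded for one $z\neq0$, and then for all
$z$, if and only if $\rho(n)/n!$ is root-moderate. Otherwise no extension of
$zB^\dag-z^*A$, $z\neq0$, generates a strongly continuous group.}
\vspace{2mm}

Now we go through the KPS families, with the labels and the nonlinearity
functions of [Roknizadeh(2004), section 6].
\begin{itemize}
\item {\it Families} a), c), d). Here $f(n)^2$ is $(n+p)/n$, $n/(n+1)$ and
$(n+\alpha)/(n+1)$. Each is $1+O(n^{-1})$, so they lie in class (H) with
$\lambda=1$ and $D=D_{_{RR}}$.

\item {\it Families} e), f), g), h). Here $f(n)^2$ is $n$, $n^2$, $n+1/3$ and
$n^2/(n+1/2)$. They lie in class (E). The operator $D_{_{RR}}$ is unbounded, and
$\exp(\zeta B^\dag)$ replaces it.

\item {\it Families} a$'$)--f$'$). In all six cases $e_n$ is a rational function
of $n$ tending to $1$, so $e_n=1+O(n^{-1})$. They lie in class (L). The operator
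$D_{_{RR}}$ is unbounded, and $\exp(\zeta B^\dag-\zeta^*A\hat n)$ replaces it.

\item {\it Family} b). These are the Mittag-Leffler states [Sixdeniers(1999)],
with $\rho(n)=\Gamma(\alpha n+\beta)/\Gamma(\beta)$ and $\alpha,\beta>0$.
Stirling's formula gives $e_n=(\alpha n)^\alpha(1+O(n^{-1}))$. They lie in class
(H) for $\alpha=1$ and in class (E) for $\alpha\geq2$. For any other $\alpha$
the sequence $\rho(n)^{1/n}$, which is of order $n^\alpha$, fits none of the
relations (\ref{growth}). So {\it for $0<\alpha<1$ and $1<\alpha<2$ these states
have no displacement of any form}, although they resolve the identity.
\end{itemize}

The existence of a displacement is not guaranteed by $f(n)\rightarrow1$. Take
$f(n)^2=1+n^{-\nu}$ with $\nu>0$. By (\ref{growth}) only class (H) with
$\lambda=1$ is possible. For $\nu<1$ we have
$\ln(\rho(n)/n!)\sim n^{1-\nu}/(1-\nu)$, so there is a displacement if and only
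if $\nu\geq1/2$.

Finally we turn to the dual family, whose spectrum is $n^2/e_n$. The dual of
class (H) is class (H), with $\lambda$ replaced by $1/\lambda$. In class (L) the
sequence $e_n$ is bounded, so the dual is in class (E). In class (E) the dual
spectrum is bounded, so the only class open to the dual is (L). Therefore {\it a
family and its dual both have displacements if and only if both are in class}
(H), {\it or one of them is in class} (L). For instance the duals of e), g) and
h) are in class (L). The duals of f) and of the PS states have zero radius of
convergence.

\section{{\bf Extension to weighted shifts and to several modes}}\label{sec-ext}

{\bf I)} A bounded operator with spectrum in the closed unit disc is called {\it
weakly homogeneous} if it is similar to its image under every automorphism
$\varphi$ of the disc (see [Ghara(2018)]). This property passes to adjoints.
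When $e_n$ is bounded, $A^\dag$ is the general injective unilateral weighted
shift, up to unitary equivalence.

Let $\rho$ be log-moderate. Then $R=1$, and $\|A^k\|^2=\sup_n\rho(n+k)/\rho(n)$
grows at most polynomially in $k$, so the spectrum of $A$ lies in the closed
disc. By (\ref{DL}) and (\ref{action}), every $\varphi$ is the label map of a
bounded invertible operator $U$. Acting on the members we get
$U^{-1}AU=\varphi(A)$.

Conversely let $A$ be weakly homogeneous. Its eigen-vectors are the multiples of
those series (\ref{cs}) which are normalizable. Its point spectrum lies in the
closed disc, contains $0$, and is invariant under all $\varphi$. Hence $R=1$. If
$U^{-1}AU=\varphi(A)$ with $\varphi(0)\neq0$, then $U|w)$ is an eigen-vector of
$A$ with eigen-value $\varphi(w)$. So $U$ is a displacement, and the theorem
applies. We conclude:

\vspace{2mm}\noindent
{\it The unilateral shift with bounded positive weights $\sqrt{e_n}$ is weakly
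homogeneous if and only if $e_1e_2\cdots e_n$ is log-moderate.}
\vspace{2mm}

The ``if'' part also follows from [Lefevre(2025)]. The ``only if'' part needs
the arbitrary factor $g$ of section \ref{sec-nec}.

\vspace{2mm}
{\bf II)} For $N$ modes consider the family
$|z)=\bigoplus_nz^{\otimes n}/\sqrt{\rho(n)}$, with $z\in\C^N$ and $|z|<R$. By a
displacement we now mean a bounded invertible operator which permutes the rays
of the family and moves that of the vacuum. Let $\hat n$ be the total number
operator, and $a^\dag_\xi$ the creation operator of a unit vector $\xi\in\C^N$.

In class (E) the operator $f(\hat n)^{-1}a^\dag_\xi$ is bounded and
differentiates $|z)$ along $\xi$, so its exponential is a displacement. In
classes (H) and (L) take $K^\dag=a^\dag_\xi$ and
$K^\dag=\sqrt{\hat n}\,a^\dag_\xi$, respectively. The operators $V(\zeta)$ are
then the unitary Weyl and $SU(N,1)$ displacements of the reference family. The
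block of $K^\dag$ from $n-1$ to $n$ quanta has norm $b_n$. So the argument of
section \ref{sec-suff} applies, with blocks in place of matrix elements.

Conversely let $U$ be a displacement. The vacuum and one-quantum components of
$U^{\pm1}|w)$ show that (\ref{wco}) holds, with $g$ holomorphic and without
zeros and $\varphi$ biholomorphic. If $R<\infty$, then $\varphi$ is a unitary
matrix composed with an automorphism which preserves the complex line through
$0$ and $\varphi^{-1}(0)$ [Rudin(1980), section 2.2]. We remove the unitary
matrix by a unitary transformation of the modes.

If $R=\infty$, then (\ref{vh}) still holds, and $h$ is harmonic on complex
lines. So for a unit vector $\xi$ the mean of $u(|\varphi(re^{i\theta}\xi)|)$
over $\theta$ is at most $u(r)+C$. The function $u(e^x)$ is convex and strictly
increasing in $x$. By Jensen's inequality the mean of
$\ln^+|\varphi(re^{i\theta}\xi)|$ is therefore at most $\ln r+C$ for $r\geq1$.
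An entire function with this bound is a polynomial of degree at most one. Hence
$\varphi$ is affine on every line through $0$, and so it is affine. As before,
$Ue^{i\pi\hat n}U^{-1}e^{i\pi\hat n}$ translates the labels by $2\varphi(0)$.

In both cases we have a displacement which maps the labels on one complex line
through $0$ onto themselves. The corresponding members span a one-mode Fock
space, to which the theorem applies. Thus {\it for any finite number of modes
there is a displacement if and only if $\rho$ is in one of the classes} (H),
(E), (L).

\section{{\bf A discussion on displacing the GK coherent states}}\label{sec-gk}

Let $\hat H|n\rangle=e_n|n\rangle$ with $0=e_0<e_1<e_2<\cdots$, and let $\rho$
be as in (\ref{rho}). With $J=r^2$, the unnormalized GK states [Gazeau(1999)]
are
\begin{equation}\label{GK}
 \chi(r,\gamma)=e^{-i\gamma\hat H}|r) \qquad 0\leq r<R \qquad
 -\infty<\gamma<\infty.
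\end{equation}
In their analytic version, used in [Roknizadeh(2005)], $r$ is replaced by a
complex number. For fixed $\gamma$ that family is unitarily equivalent to
(\ref{cs}), so the theorem applies to it with the operators
$e^{-i\gamma\hat H}D(\zeta)e^{i\gamma\hat H}$. The original family (\ref{GK}) is
not holomorphic in its labels and needs a separate argument.

Suppose that a bounded invertible $U$ permutes the rays of (\ref{GK}) and moves
that of the vacuum. After multiplying $U$ by a constant we have
$U\chi=|0\rangle$ for some $\chi=\chi(r_0,\gamma_0)$ with $r_0>0$. Let $\chi'$
be another vector (\ref{GK}) with $\Delta=\|\chi'-\chi\|$ small, and write
$U\chi'=k\,\chi(s,\tau)$. The first two components give $k=1+O(\Delta)$ and
$s=O(\Delta)$. So $U\chi'$ lies within $O(\Delta^2)$ of the span of $|0\rangle$
and $|1\rangle$. Let $\Pi$ be the image of this span under $U^{-1}$. It is a
two-dimensional space containing $\chi$, and
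\begin{equation}\label{tangent}
 {\rm dist}(\chi'-\chi,\Pi)=O(\|\chi'-\chi\|^2).
\end{equation}

First take $\chi'=\chi(r,\gamma_0)$. Dividing (\ref{tangent}) by $|r-r_0|$ and
letting $r\rightarrow r_0$ we get $\hat n\chi\in\Pi$. Hence $\Pi$ is spanned by
$\chi$ and $\hat n\chi$.

Next take $\chi'=e^{-i\gamma\hat H}\chi$ with $\gamma\rightarrow0$. We have
\begin{equation}
 \|\chi'-\chi\|^2=2\sum_n(1-\cos\gamma e_n)\frac{r_0^{2n}}{\rho(n)}=o(\gamma).
\end{equation}
The last step is dominated convergence: $1-\cos\gamma e_n\leq|\gamma|e_n$, and
$\sum e_nr_0^{2n}/\rho(n)=r_0^2\N(r_0^2)$ is finite, which is the action
identity. So (\ref{tangent}) provides numbers $c_0(\gamma)$ and $c_1(\gamma)$
such that, for each fixed $n$,
\begin{equation}
 e^{-i\gamma e_n}=c_0(\gamma)+c_1(\gamma)\,n+o(\gamma).
\end{equation}
Taking the second difference in $n$, dividing by $\gamma$ and passing to the
limit, we obtain $e_{n+2}-2e_{n+1}+e_n=0$, that is, $e_n=ne_1$. For this
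spectrum (\ref{GK}) is the canonical family, which the Weyl operators displace.
We conclude:

\vspace{2mm}\noindent
{\it A bounded invertible operator which permutes the rays of the GK states and
moves the vacuum exists if and only if the spectrum is equally spaced.}
\vspace{2mm}

For the P\"oschl-Teller, infinite well [Antoine(2001)] and Coulomb-like spectra,
each analytic family with fixed $\gamma$ is thus a group orbit, by examples 4.1
and 4.2, whereas the GK family itself is not.

\section{{\bf Concluding remarks}}

The results may be summarized as follows.
\renewcommand{\labelenumi}{\Roman{enumi})}
\begin{enumerate}
\item Every family of nonlinear CSs consists of eigen-states of a lowering
operator, but it is an orbit of bounded invertible operators exactly in the
classes (H), (E) and (L). The existence of one displacement already forces the
existence of the whole group generated by (\ref{D}).

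\item The customary displacement type operator is bounded only in class (H) with
$\lambda=1$. The operator (\ref{D}) covers the PS, BG and GP states and all the
KPS families of section \ref{sec-kps}, except for the Mittag-Leffler states with
$0<\alpha<2$, $\alpha\neq1$. For those, and for the GK states of a spectrum
which is not equally spaced, no displacement exists.

\item The negative statements concern bounded operators. They do not affect the
identity $D_{_{RR}}(z)|0\rangle\propto|z)$, which remains a valid way to
generate the states. We have not addressed the resolution of the identity, which
is a separate property, as the Mittag-Leffler states show.
\end{enumerate}

\section*{References}
\begin{harvard}
\item[] Ali S T, Roknizadeh R and Tavassoly M K 2004 {\it J. Phys. A} {\bf 37} 4407 (quant-ph/0310147)
\item[] Antoine J-P, Gazeau J-P, Monceau P, Klauder J R and Penson K A 2001 {\it J. Math. Phys.} {\bf 42} 2349
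\item[] Barut A O and Girardello L 1971 {\it Commun. Math. Phys.} {\bf 21} 41
\item[] Bourdon P S 2014 {\it Proc. Amer. Math. Soc.} {\bf 142} 289 (arXiv:1211.4190)
\item[] Chan K C and Shapiro J H 1991 {\it Indiana Univ. Math. J.} {\bf 40} 1421
\item[] Chen Y, Fan D and Hou B 2026 Regularizing weight sequences for bounded composition operators on weighted Hardy spaces, arXiv:2612.42801
\item[] Combes J M and Thomas L 1973 {\it Commun. Math. Phys.} {\bf 34} 251
\item[] Engel K-J and Nagel R 2000 {\it One-Parameter Semigroups for Linear Evolution Equations} (New York: Springer)
\item[] Gazeau J-P and Klauder J R 1999 {\it J. Phys. A} {\bf 32} 123
\item[] Ghara S 2018 The orbit of a bounded operator under the M\"obius group modulo similarity equivalence, arXiv:1811.05428
\item[] Gr\"ochenig K 2001 {\it Foundations of Time-Frequency Analysis} (Boston: Birkh\"auser)
\item[] Hartz M and Tornes M 2025 Weighted composition operators on Hilbert function spaces on the ball, arXiv:2502.18301
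\item[] H\"ormander L 1983 {\it The Analysis of Linear Partial Differential Operators I} (Berlin: Springer)
\item[] Hou B and Jiang C 2025 {\it J. Topol. Anal.} {\bf 17} 1409
\item[] Klauder J R, Penson K A and Sixdeniers J-M 2001 {\it Phys. Rev. A} {\bf 64} 013817
\item[] Lef\`evre P, Li D, Queff\'elec H and Rodr\'{\i}guez-Piazza L 2025 {\it Anal. PDE} {\bf 18} 1921 (arXiv:2312.03482)
\item[] Man'ko V I, Marmo G, Sudarshan E C G and Zaccaria F 1997 {\it Phys. Scr.} {\bf 55} 528
\item[] Mart\'{\i}n M J, Mas A and Vukoti\'c D 2020 {\it Results Math.} {\bf 75} 128
\item[] Masuda D 2026 Weighted composition operators and classification of weighted Hardy spaces, arXiv:2609.00105
\item[] de Matos Filho R L and Vogel W 1996 {\it Phys. Rev. A} {\bf 54} 4560
\item[] Penson K A and Solomon A I 1999 {\it J. Math. Phys.} {\bf 40} 2354
\item[] Perelomov A 1986 {\it Generalized Coherent States and Their Applications} (Berlin: Springer)
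\item[] Roknizadeh R and Tavassoly M K 2004 {\it J. Phys. A} {\bf 37} 8111 (quant-ph/0403003)
\item[] Roknizadeh R and Tavassoly M K 2005 {\it J. Math. Phys.} {\bf 46} 042110 (quant-ph/0411094)
\item[] Roy B and Roy P 2000 {\it J. Opt. B} {\bf 2} 65 (quant-ph/0001027)
\item[] Rudin W 1980 {\it Function Theory in the Unit Ball of $\C^n$} (New York: Springer)
\item[] Shanta P, Chaturvedi S, Srinivasan V, Agarwal G S and Mehta C L 1994 {\it Phys. Rev. Lett.} {\bf 72} 1447
\item[] Sixdeniers J-M, Penson K A and Solomon A I 1999 {\it J. Phys. A} {\bf 32} 7543
\end{harvard}

\end{document}
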